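# Full Reflection at a measurable cardinal by pruning a universal club-shooting forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Jech–Witzany theorem that Full Reflection can be forced at and below a measurable cardinal. As in the later work of Gitik and Witzany, one measure suffices. We start with a forcing that makes every set of regular cardinals below κ nonstationary, and repeatedly discard the steps that might obstruct lifting an embedding. Embeddings lift through the fixed point of this process. The stage of the process at which a set becomes stationary is a rank that witnesses Full Reflection.

## 1. Introduction

Let κ be regular and uncountable, and let Reg be the set of regular uncountable cardinals below κ. For S ⊆ κ put

$$\operatorname{Tr}(S)=\{\alpha<\kappa:\operatorname{cf}\alpha>\omega\text{ and }S\cap\alpha\text{ is stationary in }\alpha\}.$$

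For stationary S and T, write S < T if T ∖ Tr(S) is nonstationary. This relation is well founded [J]. The *order* of a stationary T ⊆ Reg is

$$o(T)=\sup\{o(A)+1: A\subseteq\mathrm{Reg}\text{ is stationary and }A<T\}.$$

For a general stationary S, put o(S) = −1 if S ∖ Reg is stationary, and o(S) = o(S ∩ Reg) otherwise. *Full Reflection at κ* says that o(S) < o(T) implies S < T, for all stationary S ⊆ κ and T ⊆ Reg.

**Theorem.** *Assume GCH and let κ be measurable. There is a generic extension, preserving cardinals, cofinalities and GCH, in which Full Reflection holds at every regular uncountable λ ≤ κ and κ is measurable. Every measurable cardinal below κ also remains measurable.*

### Previous results

Jech and Shelah [JS] determined the strength of Full Reflection in the Mahlo hierarchy.

Jech and Witzany [JW] obtained Full Reflection at and below a measurable κ, assuming GCH and a coherent sequence of measures with a repeat point at κ. Such a κ is measurable, so the Theorem contains their main theorem. Their proof defines a hierarchy of iterations simultaneously with filters derived from generic lifts of the measures. It then shows that these filters cohere along the iterations.

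Gitik and Witzany [GW] reduced the hypothesis to one measurable cardinal. They also treated strong and supercompact cardinals, which we do not consider. Theirs is the simplest previous proof I know. It chooses a maximal sequence of *filter systems*. Each system assigns a filter to every iteration in a recursively defined class, subject to four axioms. A further system is defined from the ultrapower embedding and the generic filters obtained from embeddings of subiterations, and three of the axioms are verified for it [GW, Lemma 1]. This system is then approximated inside the ultrapower, so that maximality yields the master conditions [GW, Lemma 2].

### What is new

The contribution is the proof. It has no filters or filter systems, and no coherence or approximation lemma. It never has to show that a stationary set of regular cardinals is preserved. These ingredients are replaced by one pruning rule and a routine homogeneity lemma. The embedding appears only in the final lifting argument, where the master conditions come directly from the rule. The forcing is defined without choices or reference to a measure, which gives the last sentence of the Theorem at no cost.

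The idea is as follows. To obtain Full Reflection we must make sets of the form Tr(A) ∖ Tr(S) nonstationary. To lift an embedding j we need κ ∉ j(Tr(A) ∖ Tr(S)). That is, *in the final model* either A must be nonstationary or S must be stationary. This requirement is circular, because the final model depends on which sets we kill. So we first kill everything, and then delete unjustified steps until none remain.

The new argument consists of Section 3 and Step 2 of Section 4. The rest adapts standard material:

- The overall scheme of iterated club shooting comes from [M], [HS] and [JS].
- Iterations along well-founded partial orders go back to Hechler, and appear in Shelah's iterations with partial memory.
- Many copies of each step are also used in [JW] and [GW].
- The deduction of Full Reflection from a rank function parallels [GW, Lemma 3].
- Step 3 of Section 4 is the method of partial master conditions, usually credited to Magidor, as used in [JW, Lemma 4.3].

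No lemma of [JW] or [GW] is assumed.

Stronger conditions are smaller. A poset is *≤μ-closed* if every decreasing sequence of length less than μ⁺ has a lower bound.

## 2. A universal club-shooting forcing

In Sections 2 and 3 the ground model is W. In it κ is inaccessible and $2^\kappa=\kappa^+$.

A *precondition* is a function p with |dom p| < κ whose values are nonempty closed bounded subsets of κ. Write q ≤ p if dom q ⊇ dom p and q(x) end-extends p(x) for every x ∈ dom p. We make the following definitions by simultaneous recursion.

- A *task* is a triple $x=(a_x,\dot X_x,i_x)$, where $a_x$ is a hereditary set of at most κ tasks, $\dot X_x\subseteq \mathrm{Reg}\times P(a_x)$, and $i_x<\kappa^+$. We call $i_x$ the *tag* of x.
- A set a of tasks is *hereditary* if $a_x\subseteq a$ for all x ∈ a.
- For hereditary a, the poset P(a) consists of the preconditions p with dom p ⊆ a such that, for every x ∈ dom p,

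$$p{\restriction}a_x\in P(a_x)\quad\text{and}\quad p{\restriction}a_x\Vdash_{P(a_x)} p(x)\cap\dot X_x=\emptyset.\tag{1}$$

Here a set $\dot X\subseteq\kappa\times P(a)$ is read as a name for the set of α such that $(\alpha,p)\in\dot X$ for some p in the generic filter. Thus task x adds a club disjoint from $\dot X_x$. Tags serve only to provide κ⁺ copies of each task.

By induction every task lies in H(κ⁺), so the tasks form a set Λ of size κ⁺. A *condition* is a member of P(Λ). Unions and intersections of hereditary sets are hereditary. We call a set of tasks *small* if it is hereditary and has size at most κ.

**Gluing principle.** *Let r be a precondition with dom r ⊆ Λ. Suppose that for every x ∈ dom r and α ∈ r(x) ∩ Reg there is a condition p ≥ r with α ∈ p(x). Then r is a condition.*

To see this, check (1) by induction on x. By the induction hypothesis $r{\restriction}a_x$ is a condition. Given α and p as above, $r{\restriction}a_x$ extends $p{\restriction}a_x$, so it forces $\alpha\notin\dot X_x$.

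In particular, we may always put successor ordinals on top of the coordinates of a condition, or start new coordinates with them.

**Lemma 1.** *Let a ⊆ b be hereditary, and let μ < κ be an infinite cardinal.*

*(a) If p ∈ P(b), q ∈ P(a) and q ≤ p↾a, then q ∪ p↾(b ∖ a) is a condition below p and q. Hence P(a) is a complete subposet of P(b).*

*(b) Call p μ-high if max p(x) > μ for all x ∈ dom p. The μ-high conditions form a dense ≤μ-closed subset of P(b).*

*(c) P(b) is κ⁺-c.c.*

*Proof.* Part (a) and the density in (b) follow from the gluing principle.

Given a decreasing sequence of fewer than μ⁺ many μ-high conditions $p_i$, let $\operatorname{dom}r=\bigcup_i\operatorname{dom}p_i$, and let r(x) be the closure of $\bigcup_i p_i(x)$. The closure adds at most one point. That point is above μ and has cofinality at most μ, so it is not in Reg. By gluing, r is a condition. We call it the *limit* of the sequence.

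For (c), the Δ-system lemma and $\kappa^{<\kappa}=\kappa$ show that among any κ⁺ conditions, two agree on their common domain. Their union is a condition by gluing. ∎

Let g be P(Λ)-generic over W. For hereditary a ∈ W write $g_a=g\cap P(a)$ and $W[a]=W[g_a]$. We record three consequences.

- No sequences of length less than κ are added, and κ remains inaccessible. So Reg and Tr are computed in the same way in all the models W[a].
- By the chain condition, every P(b)-name for a subset of κ is equivalent to a name $\dot X\subseteq\kappa\times P(a)$ with a ⊆ b small.
- The set $C_x=\bigcup\{p(x):p\in g,\ x\in\operatorname{dom}p\}$ is a club disjoint from the value $X_x$ of $\dot X_x$. A condition p lies in g if and only if each p(x) is an initial segment of $C_x$. For the "if" direction, by density some q ∈ g reaches at least as high as p at every x ∈ dom p, and then q ≤ p.

**Lemma 2.** *If S ⊆ κ ∖ Reg is stationary in W[a], then it is stationary in W[Λ].*

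*Proof.* Work in W[a]. By Fodor's lemma we may assume that all members of S have the same infinite cofinality μ.

The model W[Λ] is a generic extension by the quotient $\{p:p{\restriction}a\in g_a\}$. The μ-high members of the quotient form a dense subset B: extend p↾a to a μ-high member of $g_a$, and raise the other coordinates. Moreover, B is ≤μ-closed. Indeed, a decreasing sequence in B of length less than μ⁺ lies in W. Its limit r satisfies $r{\restriction}a\in g_a$, because r(x) is an initial segment of $C_x$ for each x ∈ a ∩ dom r.

The rest is the usual argument. Let p ∈ B force that $\dot C$ is a club. Take a continuous increasing chain $\langle N_\alpha:\alpha<\kappa\rangle$ of elementary submodels of a large H(χ). Arrange that each has size less than κ and contains B, p and $\dot C$, that $\alpha\subseteq N_\alpha$, and that ${}^{<\mu}N_\alpha\subseteq N_{\alpha+1}$.

Choose δ ∈ S with $N_\delta\cap\kappa=\delta$, and let $\langle\delta_i:i<\mu\rangle$ be cofinal in δ. Since cf δ = μ, the model $N_\delta$ is closed under sequences of length less than μ. We can therefore choose decreasing $p_i\in B\cap N_\delta$ below p, with $p_i$ forcing some ordinal in $(\delta_i,\delta)$ into $\dot C$. A lower bound forces $\delta\in\dot C\cap S$. ∎

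A permutation π of Λ acts on conditions by (πp)(πx) = p(x), and on names by $\pi\dot X=\{(\alpha,\pi p):(\alpha,p)\in\dot X\}$. Call π ∈ W a *symmetry* if

$$a_{\pi x}=\pi[a_x]\quad\text{and}\quad\dot X_{\pi x}=\pi\dot X_x\qquad\text{for all }x\in\Lambda.$$

Since (1) does not mention tags, a symmetry maps each P(a) isomorphically onto P(π[a]).

**Lemma 3.** *Let a be small, and let p, q be conditions with q ≤ p↾a. There is a symmetry π fixing a pointwise such that πp is compatible with q.*

*Proof.* Let d = dom p ∖ a. Choose distinct tags $t_x$, for x ∈ d, that are not tags of members of a ∪ dom p ∪ dom q. Let σ exchange each x ∈ d with its copy $(a_x,\dot X_x,t_x)$, and fix all other tasks. Define recursively

$$\pi x=(\pi[a_x],\ \pi\dot X_x,\ i_{\sigma x}).$$

To see that π is a symmetry, let $\operatorname{ht}(x)=\sup\{\operatorname{ht}(y)+1:y\in a_x\}$. Suppose that π permutes the tasks of height η for each η < ξ. Then it maps P(e) isomorphically onto P(π[e]) for hereditary sets e of such tasks. So it permutes the pairs $(a_x,\dot X_x)$ with ht(x) = ξ. For each such pair σ permutes the tags. Hence π permutes the tasks of height ξ.

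By induction π fixes a pointwise. For x ∈ d the task πx has tag $t_x$, so it is not in dom q. Thus q ∪ (πp)↾π[d] extends both q and πp, and it is a condition by gluing. ∎

## 3. Pruning

Let a ⊆ b be hereditary. Call X ⊆ κ **(a,b)-negligible** if there are subsets A, S of κ in W[a] such that

$$X\subseteq\operatorname{Tr}(A)\setminus\operatorname{Tr}(S),\quad\text{and in }W[b]\text{ either }A\text{ is nonstationary or }S\text{ is stationary.}$$

Working in W, let b′ ⊆ b be the set generated from ∅ by transfinitely many applications of the following rule.

> **Rule.** Put x ∈ b into b′ if there is a small $a\supseteq a_x$, all of whose members have already been put into b′, such that $\dot X_x$ is forced to be (a,b)-negligible.

"Forced" means forced by the empty condition of P(Λ), or equivalently of P(b). The set b′ is hereditary. Define

$$\Lambda_0=\Lambda,\qquad\Lambda_{\delta+1}=(\Lambda_\delta)',\qquad\Lambda_\delta=\bigcap_{\gamma<\delta}\Lambda_\gamma\ \text{ for limit }\delta.$$

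This sequence decreases, so there is a least θ with $\Lambda_{\theta+1}=\Lambda_\theta$. Our forcing is

$$Q(\kappa)=P(\Lambda_\theta).$$

Put $W_\delta=W[\Lambda_\delta]$. Then $W_0\supseteq W_1\supseteq\dots\supseteq W_\theta$, and $W_\theta$ is the extension by Q(κ).

The Rule does not mention tags, so π[b′] = (π[b])′ for every symmetry π. By induction, every symmetry maps each $\Lambda_\delta$ onto itself. Hence g and π[g] give the same models $W_\delta$.

**Lemma 4.** *Suppose that $X\in W_\theta$, that X ⊆ Reg, and that X is $(\Lambda_{\delta+1},\Lambda_\delta)$-negligible for every δ < θ. Then X is nonstationary in $W_\theta$.*

*Proof.* Choose a small $a\subseteq\Lambda_\theta$ and a name $\dot X\subseteq\mathrm{Reg}\times P(a)$ for X. Let φ say that $\dot X$ is $(\Lambda_{\delta+1},\Lambda_\delta)$-negligible for all δ < θ. Take p ∈ g forcing φ.

A symmetry π that fixes a pointwise fixes $\dot X$ and every $W_\delta$, so πp also forces φ. By Lemma 3, no extension of p↾a forces ¬φ. Thus p↾a forces φ. Replace $\dot X$ by a P(a)-name that agrees with it when p↾a is in the generic filter and is empty otherwise. Its value under g is still X. The empty set is always negligible, so φ is now forced outright.

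We show by induction on δ ≤ θ that the task $x=(a,\dot X,0)$ lies in $\Lambda_\delta$. Only successor steps need an argument, so let δ < θ and $x\in\Lambda_\delta$. Take a maximal antichain each of whose members specifies $P(\Lambda_{\delta+1})$-names for witnesses A, S at δ. By the chain condition, all these names may be taken over a single small e with $a\subseteq e\subseteq\Lambda_{\delta+1}$. Then $\dot X$ is forced to be $(e,\Lambda_\delta)$-negligible, so the Rule puts x into $\Lambda_{\delta+1}$.

Thus $x\in\Lambda_\theta$, and $C_x\in W_\theta$ is a club disjoint from X. ∎

**Proposition 5.** *Q(κ) forces Full Reflection at κ.*

*Proof.* For S stationary in $W_\theta$, let ρ(S) be the least δ such that S is stationary in $W_\delta$. The models decrease, so for δ ≤ θ,

$$S\text{ is stationary in }W_\delta\iff\delta\ge\rho(S).$$

We claim that the following hold in $W_\theta$ for stationary sets A, S and T.

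**(I)** *If ρ(S) ≤ ρ(A), then (Reg ∩ Tr(A)) ∖ Tr(S) is nonstationary.*

The pair (A,S) witnesses negligibility at every δ, so Lemma 4 applies.

**(II)** *If T ⊆ Reg and ρ(S) < ρ(T), then S < T.*

We apply Lemma 4 to T ∖ Tr(S), noting that T ⊆ Tr(κ). If δ ≥ ρ(S), then (κ,S) is a witness at δ. If δ < ρ(S), then δ + 1 < ρ(T), so some club $C\in W_{\delta+1}$ is disjoint from T. Since Tr(C) ⊆ C, and C is stationary in $W_\delta$, the pair (κ,C) is a witness at δ.

Now let S ⊆ κ and T ⊆ Reg be stationary in $W_\theta$, with o(S) < o(T). If S ∖ Reg is stationary, then ρ(S) = 0 by Lemma 2, and (I) with A = κ gives S < T.

Otherwise we may assume S ⊆ Reg. By the definition of o(T), there is a stationary A ⊆ Reg with A < T and o(A) ≥ o(S). Then A < S fails, so ρ(S) ≤ ρ(A) by (II). Almost every point of T lies in Reg ∩ Tr(A), and hence in Tr(S) by (I). So S < T. ∎

## 4. Proof of the Theorem

We use three textbook facts; see [C].

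**(F1)** Assume GCH. Let $\langle\mathbb P_\alpha\rangle$ be an Easton-support iteration that is nontrivial only at Mahlo cardinals λ. Suppose the iterand at λ is forced to be λ⁺-c.c., to have size at most λ⁺, and to have a dense ≤μ-closed subset for every μ < λ. Then for every regular μ:

- $\mathbb P_\mu$ has a dense subset of size at most μ;
- $\mathbb P_{\mu+1}$ is μ⁺-c.c. and has a dense subset of size at most μ⁺;
- the iteration after stage μ is forced to be equivalent to a ≤μ-closed poset.

**(F2)** If M is an inner model closed under κ-sequences, ℙ ∈ M is κ⁺-c.c., and G is ℙ-generic over V, then M[G] is closed under κ-sequences in V[G].

**(F3)** (Silver) If j: M → N is elementary, G is ℙ-generic over M, H is j(ℙ)-generic over N, and j[G] ⊆ H, then j lifts to an elementary embedding M[G] → N[H].

### The iteration

Assume GCH in V. Let $\mathbb P_{\kappa+1}$ be the Easton-support iteration that forces with Q(λ), as defined in $V^{\mathbb P_\lambda}$, at each Mahlo λ ≤ κ, and is trivial elsewhere.

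By Lemma 1 and (F1), every initial segment of this iteration preserves cofinalities and GCH, for the usual reasons. For regular μ, all new μ-sequences of ordinals are added by the μ⁺-c.c. forcing $\mathbb P_{\mu+1}$. So no regular cardinal above μ acquires cofinality μ, and counting names gives $2^\mu=\mu^+$. For singular ν, the same count with μ = cf ν gives $2^\nu=\nu^{\operatorname{cf}\nu}=\nu^+$. Inductively, then, each Mahlo λ is inaccessible with $2^\lambda=\lambda^+$ in $V^{\mathbb P_\lambda}$, so Q(λ) is defined.

If λ ≤ κ is Mahlo in V, then Full Reflection holds at λ after stage λ, by Proposition 5. It persists because no subsets of λ are added later. At any other regular uncountable λ, the regular cardinals below λ are already nonstationary in V, so Full Reflection holds vacuously.

It remains to show that $\mathbb P_{\kappa+1}$ preserves the measurability of κ. The same argument applies to $\mathbb P_{\lambda+1}$ for any measurable λ < κ, and the later stages add no λ-sequences. So this will also give the last sentence of the Theorem.

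Let j: V → M be the ultrapower by a normal measure on κ. Recall that |j(κ⁺)| = κ⁺ and that j[κ⁺] is cofinal in j(κ⁺). Let G ∗ g be generic for $\mathbb P_\kappa*\dot Q(\kappa)$. Put W = V[G], $b=\Lambda_\theta$ and Q = P(b), so that **b′ = b**. From now on g is generic only for P(b). We keep the notation $g_a$, W[a], $C_x$ and $X_x$ for a ⊆ b and x ∈ b.

### Step 1: lifting to W

By (F2), M[G] and W have the same H(κ⁺), and hence the same tasks and conditions. For hereditary c ∈ M[G], the forcing statement in the Rule for c′ is first-order over (H(κ⁺), ∈, c). This is because, by the chain condition, it need only quantify over conditions and over names of size at most κ. So the two models compute the same c′, the same sequence $\langle\Lambda_\delta\rangle$, and the same Q(κ). Consequently

$$j(\mathbb P_\kappa)\simeq\mathbb P_\kappa*\dot Q*\dot{\mathbb R}.$$

In M[G ∗ g], the tail ℝ is equivalent to a ≤κ-closed poset with at most j(κ⁺) maximal antichains. By (F2), M[G ∗ g] is closed under κ-sequences in W[g]. So in W[g] we can meet these antichains in κ⁺ steps, obtaining an ℝ-generic filter H over M[G ∗ g]. By (F3), j lifts to

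$$j:W\to N=M[G*g*H].$$

Since M[G ∗ g] ⊆ N ⊆ W[g], the model N is also closed under κ-sequences in W[g].

### Step 2: master conditions

For small a ⊆ b, let $m_a$ be the function with domain j[a] given by

$$m_a(j(x))=C_x\cup\{\kappa\}.$$

It belongs to N and is a precondition there, with j(κ) in place of κ. For x ∈ a we have $m_a{\restriction}j(a_x)=m_{a_x}$. For $p\in g_a$, the condition j(p) has domain j[dom p] and satisfies j(p)(j(x)) = p(x). Hence $m_a\le j(p)$.

**Claim.** *For every small a ⊆ b, $m_a\in j(P(a))$.*

*Proof.* Call x ∈ b *good* if $m_{a_x\cup\{x\}}$ is a condition. By (1), $m_a$ is a condition whenever all members of a are good. Since b = b′, we may prove that every x ∈ b is good by induction on the stage at which the Rule puts x into b′.

The Rule and the induction hypothesis provide a small $a\supseteq a_x$ consisting of good tasks, and sets A, S ∈ W[a] witnessing that $X_x$ is (a,b)-negligible. In particular, $m_a$ and $m_{a_x}$ are conditions.

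Suppose x is not good. Then some $q\le m_{a_x}$ in $j(P(a_x))$ forces some $\alpha\in C_x\cup\{\kappa\}$ into $j(\dot X_x)$. By Lemma 1(a) in N, q is compatible with $m_a$. Force over W[g] to obtain a j(P(a))-generic filter h containing both. By (F3), j lifts to $j^+:W[a]\to N[h]$, and $\alpha\in j^+(X_x)$.

The set $j^+(X_x)\cap\kappa=X_x$ is disjoint from $C_x$, so α = κ. By elementarity,

$$\kappa\in\operatorname{Tr}(j^+(A))\setminus\operatorname{Tr}(j^+(S)).$$

That is, in N[h] the set A is stationary in κ and S is not. But N[h] has the same subsets of κ as N, by Lemma 1(b), and N has the same subsets of κ as W[g] = W[b]. This contradicts the choice of A and S. ∎

### Step 3: lifting to W[g]

In W, write b as an increasing union of small sets $e_\xi$, for ξ < κ⁺. Every antichain of Q lies in some $P(e_\xi)$. Since j[κ⁺] is cofinal in j(κ⁺), every antichain of j(Q) in N lies in some $j(P(e_\xi))$.

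The model N has at most j(κ⁺) maximal antichains of j(Q), so in W[g] we can list them as $\langle D_\xi:\xi<\kappa^+\rangle$. Choose a cofinal subsequence $\langle a_\xi:\xi<\kappa^+\rangle$ of $\langle e_\xi\rangle$ with $D_\xi\subseteq j(P(a_\xi))$.

We build a decreasing sequence of κ-high conditions $q_\xi\in j(P(a_\xi))$ such that $q_\xi$ extends both $m_{a_\xi}$ and a member of $D_\xi$.

At stage ξ the sequence built so far belongs to N. Let r be its limit, as in Lemma 1(b), with r = ∅ when ξ = 0. Suppose $x\in a_\xi$ and j(x) ∈ dom r. Then $j(x)\in j(a_\eta)$ for some η < ξ. So $x\in a_\eta$, and r(j(x)) already end-extends $C_x\cup\{\kappa\}$. Therefore adding to r the missing coordinates of $m_{a_\xi}$ gives a common extension of r and $m_{a_\xi}$. It is a condition by the Claim and gluing. Extend it within $j(P(a_\xi))$ to a κ-high condition $q_\xi$ below a member of $D_\xi$.

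The conditions $q_\xi$ generate a filter $g^*\in W[g]$ that is j(Q)-generic over N and contains j[g]. By (F3), j lifts inside W[g] to an elementary embedding $W[g]\to N[g^*]$ with critical point κ. Hence κ is measurable in W[g] = V[G ∗ g], and the Theorem is proved. ∎
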